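\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\begin{document}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\En}{E_{\neq}}
\newcommand{\Dn}{D_{\neq}}

\title{On the double cascade of the $2d$ randomly stirred Navier--Stokes equation: a proof of the flux laws in the condensed regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $2d$ Navier--Stokes equation driven by a Gaussian, white-in-time force with a spectrum of degree $2-2\eps$. Simulations show three scaling regimes of the third order structure function. Their existing derivations assume that dissipation is negligible in the inertial range. We prove the inverse energy flux and the direct enstrophy flux for the full nonlinear equation in any non-square periodic box, with no hypothesis on the solution, in two situations. If the damping of the gravest Fourier mode is removed, a condensate forms spontaneously and the fluxes converge to Kraichnan's values. If instead the force is even in space and stirs the gravest mode strongly enough, the fluxes are as close to these values as desired, uniformly as the viscosity vanishes at fixed force. The three regimes follow with exact prefactors. With Ekman friction, in any box, we also prove a lower bound which excludes renormalization group scaling in the inviscid limit for $\eps<2$.
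\end{abstract}
\maketitle

A two-dimensional ideal fluid conserves both energy and enstrophy. Kraichnan \cite{Kr67} and Batchelor \cite{Ba69} built on this fact the picture of a stirred fluid which sends energy to large scales and enstrophy to small ones. Kraichnan also foresaw that in a finite box the energy accumulates in the gravest mode. The randomly forced equation is well posed and, under mild conditions, ergodic \cite{HM06,KS12}. If an energy flux $I$ and an enstrophy flux $\eta$ are present, the longitudinal third order structure function obeys $S_3=\frac32Ir$ and $S_3=\frac18\eta r^3$ in the two inertial ranges \cite{Be99,Li99}. For power-law stirring, Mazzino, Muratore-Ginanneschi and Musacchio \cite{MMM07,MMM09} found numerically that $S_3$ scales as $r$, $r^{2\eps-3}$ and $r^3$ for $\eps<2$, $2<\eps<3$ and $\eps>3$. This agrees with Kraichnan's theory and, at small $\eps$, disagrees with the renormalization group (RG) \cite{Ho98}.

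The presence of the fluxes has however remained a hypothesis. The rigorous flux laws of Bedrossian, Coti Zelati, Punshon-Smith and Weber \cite{BCPW20} assume ``weak anomalous dissipation'', and the later results \cite{Du24,LLW26} are conditional too. An unconditional flux law is known for passive scalars \cite{BBP22}. Sznitman and Widmayer \cite{SW26} proved condensation in the inviscid limit for Galerkin truncations with an added conservative random stirring. Quasi-linear theories \cite{BNT13,La14,FGS26} predict that a strong mean flow absorbs the injected energy, but they presuppose the mean flow and neglect the interactions among fluctuations. Arbon and Bedrossian \cite{AB25} justified an averaging of this kind for weak noise near Couette flow, over bounded intervals of the viscous time. Our aim is to derive both fluxes from the untruncated equation. To our knowledge this has not been done before in any regime.

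Consider a periodic box with sides $L_x<L_y$, and set $m=2\pi/L_y$ and $\be=(0,m)$. The pair $\pm\be$ is the gravest one: every other non-zero wave vector has $k=|\bk|>m$. Modes with $k_x=0$ are called zonal. The Fourier coefficients of the vorticity obey
\begin{equation}
d\omega_\bk=(B_\bk-\gamma_\bk\omega_\bk)\,dt+k\sqrt{2F_\bk}\,d\beta_\bk,\qquad
B_\bk=-\sum_{\bq+\bq'=\bk}\frac{\bq\times\bq'}{q^2}\,\omega_\bq\omega_{\bq'}.
\label{NS}
\end{equation}
The $\beta_\bk$ are complex Brownian motions with $|d\beta_\bk|^2=dt$, independent except for $\beta_{-\bk}=\beta_\bk^*$. The damping is $\gamma_\bk=\xi+\nu k^{2p}$, with Ekman friction $\xi\ge0$, viscosity $\nu>0$ and integer $p\geq1$. The power $F_\bk=F_{-\bk}\ge0$ injected into mode $\bk$ vanishes for large $k$ and is otherwise arbitrary. The model of \cite{MMM07} corresponds to
\begin{equation}
F_\bk=\frac{F_0\,\chi(k/M)}{2L_xL_y}\,k^{2-2\eps},
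\label{force}
\end{equation}
where we take $\chi\ge0$ smooth, compactly supported and equal to $1$ on $[0,1]$. We treat the damping and the input of the gravest pair,
\[
\alpha=\gamma_{\pm\be},\qquad \phi=2F_{\pm\be},
\]
as separate parameters. We use the standard facts that solutions are global and smooth in space, that the enstrophy has finite moments, and that stationary states exist for $\alpha>0$ \cite{KS12}. Uniqueness of the stationary state is not needed.

The mean energy which mode $\bk$ receives from the nonlinearity is $T_\bk=\av{\mathrm{Re}\,\omega_\bk^*B_\bk}/k^2$, and $\sum T_\bk=0$. The fluxes through wave number $K$ are $\Pi_E(K)=-\sum_{k\le K}T_\bk$ and $\Pi_Z(K)=-\sum_{k\le K}k^2T_\bk$. Let $S_3(r)$ be the average of $(\delta\mathbf v\cdot\br/r)^3$ over the ensemble, the position and the direction of $\br$. Then
\begin{equation}
S_3(r)=-r\sum_\bk T_\bk\,h(kr),\qquad h(x)=\frac32-\frac{12J_2(x)}{x^2}.
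\label{KHM}
\end{equation}
This identity is kinematic and essentially known \cite{XB18,BCPW20}. A random translation, rotation and reflection makes the ensemble homogeneous and isotropic without changing the averaged quantities. The K\'arm\'an--Howarth--Monin relation then gives $\av{|\delta\mathbf v|^2\delta\mathbf v\cdot\br/r}=4\sum T_\bk J_1(kr)/k$. By incompressibility the left side equals $\partial_r(r^3S_3)/(3r^2)$ \cite{Li99}. Integrating and using $\sum T_\bk=0$ yields (\ref{KHM}). The kernel $h$ is comparable to $\min(x^2,1)$, with $h\simeq x^2/8$ at small $x$ and $h\to3/2$ at large $x$.

For (\ref{force}), the RG predicts $\delta v\sim F_0^{1/3}r^{2\eps/3-1}$. Kraichnan's theory predicts instead that the nonlinearity removes the input from each mode and delivers all of it to the largest scale. We show that the second statement holds for all non-zonal modes. Define
\begin{equation}
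I=\sum_{k_x\ne0}F_\bk,\qquad
T^\infty_\bk=\begin{cases}-F_\bk & k_x\neq0,\\ I/2 & \bk=\pm\be,\\ 0&\text{otherwise.}\end{cases}
\label{Tinf}
\end{equation}

\medskip
\noindent\textbf{Theorem 1.} \emph{Fix all parameters other than $\alpha$ and $\phi$. Then $\sum_\bk|T_\bk-T_\bk^\infty|\to0$ in each of the following limits.}

(A) \emph{$\alpha=0$, $\phi>0$, the fluid starts from rest, $\av{\cdot}$ includes an average over the time interval $[0,t]$, and $t\to\infty$.}

(B) \emph{$\phi>0$ is fixed, the state is stationary, and $\alpha\downarrow0$.}

(C) \emph{$\alpha>0$ is fixed, the state is stationary, and $\phi\to\infty$.}
\medskip

In (A) and (B) the force may be the pure power law (\ref{force}), and $\phi$ may be an arbitrarily small part of the total input. The condensate is then built by the inverse flux. Its energy $E_c=|\omega_\be|^2/m^2$ grows in the mean like $(\phi+I)t$ in case (A), as assumed in \cite{Be99} up to the zonal input, and $2\alpha\av{E_c}\to\phi+I$ in case (B). The limit (\ref{Tinf}) does not depend on $\nu$, $\xi$ or $p$, so $\nu$ and $\xi$ can be sent to zero afterwards.

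The second result allows the inviscid limit to be taken first, for the ordinary Navier--Stokes equation. It concerns even forcing, meaning that the $\beta_\bk=\beta_{-\bk}$ are real Brownian motions. This choice leaves the space-averaged correlation of the force unchanged and preserves the class of even vorticity fields, which have real $\omega_\bk$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Let $\gamma_\bk=\nu k^2$ for all $\bk$. Let the forcing be even, with fixed $F_\bk$ for $k_x\ne0$ and with no zonal mode forced except $\pm\be$. For every $\delta>0$ there is $\phi_0$ such that}
\[
\sum_\bk|T_\bk-T_\bk^\infty|\le\delta
\]
\emph{for all $\phi\ge\phi_0$, all $0<\nu\le1$ and every stationary state on even fields.}
\medskip

Since $h$ is bounded, the two theorems determine the fluxes and the structure function. For $K\ge m$,
\begin{equation}
\Pi_E(K)=-\!\!\sum_{k>K,\,k_x\ne0}\!\!F_\bk,\qquad
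\Pi_Z(K)=\!\!\sum_{k\le K,\,k_x\ne0}\!\!k^2F_\bk-m^2I,\qquad
S_3(r)=r\sum_{k_x\ne0}F_\bk\,[h(kr)-h(mr)].
\label{laws}
\end{equation}
These equalities are exact in the limits of Theorem 1. Under Theorem 2 they hold for all $\nu\le1$, with errors at most $\delta$, $K^2\delta$ and $\delta r\sup h$. Below the forced band $\Pi_E=-I$, and above it $\Pi_Z=\eta$, where $\eta=\sum_{k_x\ne0}(k^2-m^2)F_\bk$. For a narrow band at $k_F\gg m$, (\ref{laws}) gives the $3/2$ law for $k_F^{-1}\ll r\ll m^{-1}$ and the $1/8$ law for $r\ll k_F^{-1}$.

For the power law (\ref{force}) it gives
\begin{equation}
S_3(r)\simeq\begin{cases}
\frac32\,I\,r,\qquad I=\frac{F_0M^{4-2\eps}}{4\pi}\int_0^\infty\chi(x)x^{3-2\eps}dx, & \eps<2,\\[3pt]
\frac{3F_0}{8\pi}\,r\ln(Mr), & \eps=2,\\[3pt]
-\frac{6\,\Gamma(2-\eps)}{4^{\eps}\pi\,\Gamma(1+\eps)}\,F_0\,r^{2\eps-3}, & 2<\eps<3,\\[3pt]
\frac{F_0}{32\pi}\,r^3\ln\frac1{mr}, & \eps=3,\\[3pt]
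\frac18\,\eta\,r^3, & \eps>3.
\end{cases}
\label{regimes}
\end{equation}
All the prefactors are positive. In the first three lines we let $m\to0$ at fixed aspect ratio and then $Mr\to\infty$. The first limit turns the sum in (\ref{laws}) into $\frac{F_0}{4\pi}\int_0^\infty\chi(k/M)k^{3-2\eps}h(kr)\,dk$. The first two lines then follow from $h\to3/2$, and the third from the Mellin transform of $J_2$. In the last two lines $mr\to0$ with $Mr\ge1$. There one uses $h(x)=x^2/8+O(x^4)$ for $k\le1/r$ and the boundedness of $h$ for $k>1/r$. Thus the three regimes seen in \cite{MMM07} are recovered, together with the logarithms which separate them.

We turn to the proofs. The mechanism is that a strong gravest mode is a Kolmogorov shear flow, which carries non-zonal vorticity to small scales and takes up its energy. To treat both theorems together, we multiply $B_\bk$ by a factor $\lambda\ge1$, with $\lambda=1$ in Theorem 1. Let $\cL$ be the It\^o generator, $\cQ(f)$ the rate of quadratic variation of $f$, and $\cQ(f,g)$ the rate of covariation. Let $\PP$ be the probability associated with $\av{\cdot}$. A bar denotes the space average, and $\|f\|^2=\overline{f^2}$. Constants $C,c>0$ are independent of $\alpha,\phi,\lambda$ unless stated otherwise. We fix a smooth non-decreasing function $\zeta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$.

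Write $a=\omega_\be$, and let $w$ be the vorticity with the gravest pair removed. Put $b_\bk=1-m^2/k^2$, which is bounded away from zero for $\bk\ne\pm\be$, and define
\[
W=\frac12\sum b_\bk|\omega_\bk|^2,\quad D=\sum\gamma_\bk b_\bk|\omega_\bk|^2,\quad
\En=\frac12\sum_{k_x\ne0}\frac{|\omega_\bk|^2}{k^2},\quad \Dn=\sum_{k_x\ne0}\gamma_\bk\frac{|\omega_\bk|^2}{k^2}.
\]
The quantity $W$ is the enstrophy minus $m^2$ times the energy, that is, Arnold's stability functional as used by Marchioro \cite{Ma86}. It is conserved by $B$, is comparable to $\|w\|^2$, and does not contain $a$. Hence $\cL W=I_W-D$ with $I_W=\sum(k^2-m^2)F_\bk$, while $\cQ(W)\le CW$ and $D\ge cW$. It\^o's formula and Young's inequality give, for integer $j\ge1$,
\begin{equation}
\cL(1+W)^j\le C_j-c_j(1+W)^{j-1}(1+W+D),\qquad\text{so that}\quad\av{(1+W)^j(1+D)}\le C_j'.
\label{mom}
\end{equation}
In case (A) this holds for $t\ge1$, and the mean of $W(t)$ is bounded as well.

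For a zonal $\bk$ we have $\bq\times\bq'=q_xk_y$, so only non-zonal modes contribute to $B_\bk$. The Cauchy--Schwarz inequality gives $|B_\bk|\le Ck(W\En)^{1/2}$. Since $\sum k^{-2}$ converges along the zonal line,
\begin{equation}
|B_\be|\le CW,\qquad\sum_{k_x=0,\ \bk\ne\pm\be}\frac{|\omega_\bk B_\bk|}{k^2}\le CW\En^{1/2},\qquad \Dn\le\delta D+C_\delta\En.
\label{elem}
\end{equation}
The last bound holds for every $\delta>0$, and follows by splitting the sum at a large wave number. These estimates reduce Theorem 1 to showing that $\av{\En}\to0$.

The first lemma says that, when $|a|$ is large, $\En$ is nearly the time derivative of a small quantity. The use of continuous spectrum for such a purpose comes from \cite{CKRZ08,BCG16} and, for the Kolmogorov flow, from Lin and Xu \cite{LX19}.

\medskip
\noindent\textbf{Lemma 1.} \emph{For all $\delta>0$ and $s\ge1$ there is a smooth function $\Psi_s$ of finitely many modes such that, with $\rho=\max(|a|,s)$,}
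\begin{equation}
\big|\cL\Psi_s-\zeta(|a|/s)\En\big|\le\delta W+C_\delta(1+W)^2\Big(\frac{1+\alpha}{\rho}+\frac{\phi}{\rho^3}\Big).
\label{corr}
\end{equation}
\emph{Moreover $|\Psi_s|\le C_\delta W$ and $\cQ(\Psi_s)\le C_\delta(1+\phi)(1+W)^2$.}

\smallskip
\noindent\emph{Proof.} For $k_x\ne0$, the part of $B_\bk$ which involves the gravest pair is
\[
\frac{k_x}{m}\big(a\,b_{\bk-\be}\,\omega_{\bk-\be}-a^*b_{\bk+\be}\,\omega_{\bk+\be}\big).
\]
The remainder is quadratic in $w$ and is bounded by $CkW$. Write $a=|a|e^{i\theta}$ and $u_\bk=\sqrt{b_\bk}\,e^{-i\theta k_y/m}\omega_\bk$. At fixed $a$, the displayed term generates $\dot u=\lambda|a|\sA u$, where
\[
(\sA u)_\bk=\frac{k_x}{m}\big(d_{\bk-\be}u_{\bk-\be}-d_\bk u_{\bk+\be}\big),\qquad d_\bk=\sqrt{b_\bk b_{\bk+\be}}.
\]
On each line of fixed $k_x\ne0$, the operator $\sA$ is bounded and skew-adjoint on $\ell^2$.

It has no eigenvalues. Indeed, label the line by $n=k_y/m$ and substitute $u_n=i^n\tilde u_n$. The eigenvalue equation becomes $d_{n-1}\tilde u_{n-1}+d_n\tilde u_{n+1}=\Lambda\tilde u_n$ with $\Lambda$ real. Since $L_x<L_y$, we have $0<d_n<1$, so a non-zero solution in $\ell^2$ requires $|\Lambda|<2$. Since $1-d_n=O(n^{-2})$, the transfer matrices, which are invertible, then differ by a summable sequence from a fixed matrix conjugate to a rotation. Thus $(\tilde u_n,\tilde u_{n+1})$ stays bounded away from zero as $n\to\infty$, a contradiction.

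Now $\En=(u,Pu)$ with $P$ diagonal and compact, and $(u,u)\le2W$. Up to an arbitrarily small error in norm, we may restrict $P$ to finitely many lines. Put
\[
P_t=e^{-t\sA}Pe^{t\sA},\qquad X=-\int_0^\tau(1-t/\tau)P_t\,dt.
\]
Integration by parts gives $X\sA-\sA X=P-\tau^{-1}\int_0^\tau P_t\,dt$. For a compact $P$ and a unitary group with purely continuous spectrum, the last average tends to zero in operator norm as $\tau\to\infty$. This is the RAGE theorem \cite{RS79}. Since $X$ is compact and $\sA$ is bounded on the retained lines, we may finally truncate $X$ to finitely many modes. We obtain a Hermitian matrix $X$ with
\[
|(u,(X\sA-\sA X)u)-\En|\le\delta W.
\]

Set $\Psi_s=\zeta(|a|/s)\,(u,Xu)/(\lambda|a|)$. This is a quadratic form in finitely many modes of $w$. The $j$-th derivatives in $a$ of its coefficients are $O(\lambda^{-1}\rho^{-1-j})$. In $\cL\Psi_s$, the term $\lambda|a|\sA u$ gives $\zeta\En$ with error at most $\delta W$. The remaining drift and the noise of $w$ give $O((1+W)^{3/2}/\rho)$. The drift $\lambda B_\be-\alpha a$ gives $O(W^2/\rho^2+\alpha W/\rho)$, and the noise of $a$ gives $O(\phi W/\rho^3)$. This proves (\ref{corr}). The other two bounds follow from the same estimates on the coefficients. \hfill$\square$
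\medskip

Next we show that $|a|$ is large with high probability. This is easy when the gravest pair is strongly stirred. Let $R=\sqrt2\,\|\omega\|$, so that $R^2=4|a|^2+2\|w\|^2$.

\medskip
\noindent\textbf{Lemma 2.} \emph{Fix $\alpha>0$. In every stationary state, for $s,\phi\ge1$ and with $C$ depending on $\alpha$,}
\[
\PP(R\le2s)\le Cs/\sqrt\phi,\qquad\PP(|a|\le2s)\le Cs/\sqrt\phi+C/s^2.
\]

\noindent\emph{Proof.} The function $f=(s^2+R^2)^{1/2}$ is convex in $\omega$ and conserved by $B$. Keeping only the It\^o term due to $\mathrm{Re}\,a$, we get
\[
\cL f\ge m^2\phi s^2/f^3-2\alpha|a|-CD/s.
\]
The energy balance gives $\av{|a|^2}\le C\phi$. The first bound now follows from $\av{\cL f}=0$ and (\ref{mom}). For the second, $|a|\le2s$ implies that either $R\le6s$ or $\|w\|^2\ge10s^2$. \hfill$\square$
\medskip

In cases (A) and (B) the condensate must form by itself, against a possibly positive eddy viscosity. We show that a large condensate does not decay on average, and that the noise reaches large amplitudes with positive probability. The first step adapts Lamperti's criterion \cite{La63}, with a corrected test function as in \cite{Ha09}.

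\medskip
\noindent\textbf{Lemma 3.} \emph{In the limits} (A) \emph{and} (B)\emph{, $\PP(|a|\le s)\to0$ for every $s$.}

\smallskip
\noindent\emph{Proof.} Here $\alpha\le1$, and constants may depend on $\phi$. Let $Y=(1+W)(1+W+D)$. With the constants of (\ref{mom}), put $\mu=\phi/(4C_2)$ and $\delta=\mu c_2/4$. The nonlinearity changes $E_c+\En$ only through exchange with the other zonal modes. By (\ref{elem}) and Young's inequality there is therefore an $N$ such that
\[
\cL(E_c+\En)\ge\phi-2\alpha E_c-\delta Y-N\En.
\]
Take $\Psi_1$ from Lemma 1, with accuracy $\delta/N$, and define
\[
V=E_c+\En+N\Psi_1-\mu(1+W)^2.
\]
For $|a|\ge2$, (\ref{mom}) and (\ref{corr}) give $\cL V\ge\frac34\phi-2\alpha E_c+(2\delta-C/|a|)Y$. We also have
\[
E_c-C(1+W)^2\le V\le E_c+C,\qquad\cQ(V)\le C\big(|V|+(1+W)^3\big).
\]
In particular there is $V_0\ge1$ such that $\cL V\ge\phi/2-2\alpha E_c$ whenever $V\ge V_0$.

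For $0<\kappa<1$ define $g$ by $g(0)=0$ and $g'(V)=\zeta(V/V_0)V^{-\kappa}$. Then $g''\ge-\kappa/V$ for $V\ge V_0$, and $g=0$ for $V\le V_0$. Hence, with $C$ independent of $\kappa$,
\[
\cL g(V)\ge\frac\phi2\,g'(V)-2\alpha E_c\,g'(V)-C\kappa(1+W)^3.
\]
In case (B), $\av{\cL g}=0$. Moreover $E_cg'(V)\le(E_c+C)^{1-\kappa}+C(1+W)^2$, and the energy balance gives $\alpha\av{E_c}\le C$. So $\alpha\av{E_cg'}=O(\alpha^\kappa)$. In case (A), $\alpha=0$ and the mean energy grows at most linearly, so $\av{\cL g}=O(t^{-\kappa})$. In both cases $\limsup\av{g'(V)}\le C\kappa$. For any $V_1$ this gives $\limsup\PP(2V_0\le V\le V_1)\le C\kappa V_1^\kappa$. Letting $\kappa\to0$,
\begin{equation}
\PP(2V_0\le V\le V_1)\to0.
\label{ann}
\end{equation}

Now start from any point of the set $\mathcal K=\{|a|\le s,\ W\le W_0\}$ and evolve for unit time. The martingale part of $W$ involves only Brownian motions independent of $\beta_\be$. So $W(t)+I_W(1-t)$ is a non-negative supermartingale on $[0,1]$, even conditionally on the whole path of $\beta_\be$. By the maximal inequality, $W$ stays below $W_1=2(W_0+I_W)$ with conditional probability at least $1/2$. On that event, (\ref{elem}) gives
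\[
|a(1)-\mathcal G|\le s+CW_1,\qquad\mathcal G=m\sqrt\phi\int_0^1e^{-\alpha(1-t)}d\beta_\be.
\]
The variance of the Gaussian variable $\mathcal G$ is bounded above and below uniformly in $\alpha\in[0,1]$. Choose $s_1$ large and then $V_1$ large. If in addition $s_1\le|\mathcal G|\le s_1+1$, then $2V_0\le V\le V_1$ at time one. This happens with probability at least some $c>0$, independent of $\alpha$ and of the starting point in $\mathcal K$.

The Markov property yields $c\,\PP(\mathcal K)\le\PP(2V_0\le V\le V_1)$, up to an error $O(1/t)$ in case (A). Thus $\PP(\mathcal K)\to0$ by (\ref{ann}). Since $\PP(W>W_0)\le C/W_0$ and $W_0$ is arbitrary, the lemma follows. \hfill$\square$

\medskip
\noindent\emph{Proof of Theorem 1.} The average $\av{\cL\Psi_s}$ vanishes in a stationary state and is $O(1/t)$ in case (A). Average (\ref{corr}), and use (\ref{mom}) and the Cauchy--Schwarz inequality on the set where $\zeta<1$. This gives
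\begin{equation}
\av{\En}\le C\delta+C_\delta\Big(\frac{1+\alpha}s+\frac\phi{s^3}\Big)+C\,\PP(|a|\le2s)^{1/2}+o(1).
\label{En}
\end{equation}
In cases (A) and (B), apply Lemma 3 and then let $s\to\infty$ and $\delta\to0$. In case (C), apply Lemma 2 with $s=\phi^{2/5}$ and then let $\delta\to0$. In all cases $\av{\En}\to0$.

By (\ref{mom}) and (\ref{elem}), $\av{\Dn}\to0$, and the sum of $|T_\bk|$ over the zonal modes other than $\pm\be$ tends to zero. The energy balance of the individual modes gives $\sum_{k_x\ne0}|T_\bk+F_\bk|=\av{\Dn}$, up to $O(1/t)$ in case (A). Finally, $\sum T_\bk=0$ implies $2T_\be\to I$. \hfill$\square$
\medskip

Theorem 2 needs one more idea. When $\lambda$ is large, the transfer to zonal modes carries a factor $\lambda$, and (\ref{elem}) no longer controls it. For even fields, however, each zonal amplitude is close to an exact invariant of the Euler equation, on which $B$ has no effect. Balance relations for such invariants go back to Kuksin and Penrose \cite{KP05}.

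\medskip
\noindent\emph{Proof of Theorem 2.} Multiply $\omega$ by $\sqrt\nu$ and time by $\nu$. This gives (\ref{NS}) with $\gamma_\bk=k^2$, the same $F_\bk$, and $\lambda=\nu^{-3/2}\ge1$. The original transfers are $T_\bk=\av{\omega_\bk^2}-F_\bk$ in the new variables. Together with $\sum T_\bk=0$, this gives $\sum|T_\bk-T_\bk^\infty|\le C\av W$. So it suffices to show that $\av W=o(1)$, where $o(1)$ now means convergence to zero as $\phi\to\infty$, uniformly in $\lambda$ and in the stationary state. The proofs of (\ref{mom}) and of Lemmas 1 and 2 apply unchanged to even forcing. Hence (\ref{En}), with $s=\phi^{2/5}$, gives $\av\En=o(1)$.

For $n\ge2$, choose a smooth compactly supported $g_n$ such that $g_n'(\cos y)=\cos ny$ and $g_n(\cos y)$ has zero mean. On $[-1,1]$ it is a primitive of a Chebyshev polynomial. Define
\[
G_n=R\;\overline{g_n(\omega/R)}.
\]
This functional is homogeneous of degree one. It is conserved by $B$, because Euler transport preserves the space average of every function of $\omega$.

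Since $a$ is real, we can write $\omega/R=\sigma\cos my+z$ with $\sigma=\pm1$ the sign of $a$. The inequality $0\le1-2|a|/R\le2\|w\|^2/R^2$ gives $\|z\|\le C\sqrt W/R\le C$ and $\|\nabla z\|\le C\sqrt D/R$. The $L^2$ gradient of $G_n$ is
\[
G_n'=g_n'(\omega/R)+\frac{2\omega}R\;\overline{g_n(\omega/R)-(\omega/R)\,g_n'(\omega/R)},
\]
and the last average vanishes at $z=0$ because $n\ge2$. Taylor's formula in $z$ then yields, with constants depending on $n$,
\begin{equation}
G_n=\sigma^n\omega_{n\be}+O(W/R),\qquad G_n'=\sigma^n\cos(nmy)+\varrho,\qquad
\|\varrho\|\le\frac{C\sqrt W}R,\quad\|\nabla\varrho\|\le\frac{C\sqrt D}R.
\label{Gn}
\end{equation}
The Hessian $G_n''$ is a bilinear form on $L^2$ of norm at most $C/R$.

Homogeneity gives $G_n'\cdot\omega=G_n$ and $G_n''(\omega,\cdot)=0$. Substituting $\sigma\cos my=\omega/R-z$, we obtain better bounds in the strongly forced direction:
\[
G_n'\cdot\sigma\cos my=G_n/R-G_n'\cdot z=O(W/R^2),\qquad G_n''(\cos my,\cos my)=G_n''(z,z)=O(W/R^3).
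\]
All other forced modes are orthogonal to $\cos(nmy)$, so the derivative of $G_n$ along them is $O(\sqrt W/R)$. For the viscous term, $\Delta\omega=-m^2\omega+(\Delta+m^2)w$ and (\ref{Gn}) give $G_n'\cdot\Delta\omega=-n^2m^2G_n+O(D/R)$.

Fix $0<\kappa<1$ and an integer $K\ge2$, and put $s=\kappa\sqrt\phi$. In what follows the $O$ and $o$ terms may depend on $\kappa$ and $K$, but $C$ does not. For $R\ge s$ and $2\le n\le K$, the preceding estimates give
\[
\cL G_n=-n^2m^2G_n+O\big((1+D)/\sqrt\phi\big),\qquad\cQ(G_n)=O\big((1+W)^2/\phi\big).
\]
Let $H=\sum_{n=2}^Kb_{n\be}G_n^2$. Let $W_K=\sum_{n=2}^Kb_{n\be}\omega_{n\be}^2$ be the contribution of the same zonal modes to $W$. For $R\ge s$,
\[
H=W_K+O\Big(\frac{W^{3/2}}{\sqrt\phi}\Big),\qquad
\cL H\le-8m^2H+O\Big(\frac{(1+W)^2(1+D)}{\sqrt\phi}\Big),\qquad
\cQ(H)=O\Big(\frac{(1+W)^3}{\phi}\Big).
\]

The real amplitude $a$ does pass through zero, and there these estimates fail. We therefore interpolate between two invariants, setting $f=\zeta H+(1-\zeta)W$ with $\zeta=\zeta(R/s)$. Then
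\[
\cL f=\zeta\,\cL H+(1-\zeta)(I_W-D)+(H-W)\,\cL\zeta+\cQ(\zeta,H-W).
\]
Since $B$ conserves $R$, we have $|\cL R^2|\le C(\phi+R^2+D)$ and $\cQ(R^2)\le C\phi R^2$. Hence $|\cL\zeta|\le C\kappa^{-2}(1+D/\phi)$ and $\cQ(\zeta)\le C\kappa^{-2}$. It follows that $\cQ(\zeta,H)=O((1+W)^{3/2}/\sqrt\phi)$. Also $\cQ(\zeta,W)=O(W/\phi)$, because $\beta_\be$ does not drive $W$. From $\av{\cL f}=0$ and (\ref{mom}) we obtain
\[
8m^2\av{\zeta W_K}+\av{(1-\zeta)D}\le I_W\,\PP(R\le2s)+C\kappa^{-2}\av{W-W_K}+o(1).
\]
By Lemma 2, the probability on the right is at most $C\kappa$. Splitting the modes at $k=Km$ gives
\[
\av{W-W_K}\le(Km)^2\av\En+\av D/(Km)^2\le CK^{-2}+o(1).
\]
Finally, $W\le\zeta W_K+(W-W_K)+C(1-\zeta)D$. Therefore
\[
\av W\le C\big(\kappa+\kappa^{-2}K^{-2}\big)+o(1).
\]
Choosing $\kappa$ small, then $K$ large, and then $\phi$ large completes the proof. \hfill$\square$
\medskip

The simulations of \cite{MMM07} used a square box with large scale friction, a case which the two theorems do not cover. There the balance argument of \cite{Be99} can still be freed of its hypotheses, at the price of giving only a lower bound. Let $I_r=\sum F_\bk h(kr)$.

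\medskip
\noindent\textbf{Proposition.} \emph{In any rectangular or square box, let $\gamma_\bk=\xi+\nu k^{2p}$ for all $\bk$, with $\xi>0$. If $I_r\ge\xi^3r^2$, then all stationary states satisfy}
\[
\liminf_{\nu\downarrow0}\,\av{|\delta\mathbf v|^3}\ge c\,r\,I_r,
\]
\emph{where $c$ is an absolute constant and the moment is averaged over position and direction.}

\smallskip
\noindent\emph{Proof.} By (\ref{KHM}) and the balance of each mode,
\[
I_r=S_3/r+\sum\gamma_\bk\,h(kr)\av{|\omega_\bk|^2}/k^2.
\]
Split the viscous part of the sum at $k=K$. The energy and enstrophy balances bound it by $C\nu K^{2p}\xi^{-1}\sum F_\bk+CK^{-2}\sum k^2F_\bk$, so it vanishes with $\nu$. Since $h\le C(1-J_0)$, the frictional part is at most $C\xi\av{|\delta\mathbf v|^2}\le C\xi\av{|\delta\mathbf v|^3}^{2/3}$. Write the lower limit as $\vartheta\,rI_r$. The assumption on $I_r$ then gives $1\le\vartheta+C\vartheta^{2/3}$. \hfill$\square$
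\medskip

For $\eps<2$ and $M\gg m$, the quantity $I_r$ is comparable to $F_0M^{4-2\eps}$ whenever $Mr\ge1$. Up to the friction scale $(I_r/\xi^3)^{1/2}$, the third absolute moment therefore exceeds its RG value $F_0r^{2\eps-3}$ by a factor of order at least $(Mr)^{4-2\eps}$. This concerns the limit $\nu\to0$ at fixed $M$. It says nothing about the limit $M\to\infty$ at fixed $\nu$.

To sum up, the energy and enstrophy fluxes of Kraichnan's theory, and with them the three regimes of $S_3$ under power-law stirring, follow from the Navier--Stokes dynamics once a strong condensate is present. The condensate forms spontaneously when the gravest mode is undamped. When it is sustained by an even force, the flux laws survive the inviscid limit at fixed force, to any prescribed accuracy.

The results have definite limits. The transfer established here is non-local, being mediated by the shear of the condensate, and it does not imply the spectra $k^{-5/3}$ and $k^{-3}$. The proofs give no rate of convergence, and $\phi_0$ depends on the box and on the force. At fixed $\phi$, Theorem 2 controls the enstrophy flux over a prescribed finite range of wave numbers, so it does not prove a dissipative anomaly. A proof of the flux laws in the absence of a condensate remains open.

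\begin{thebibliography}{99}
\bibitem{Kr67} R. H. Kraichnan, Phys. Fluids \textbf{10}, 1417 (1967).
\bibitem{Ba69} G. K. Batchelor, Phys. Fluids \textbf{12}, II-233 (1969).
\bibitem{HM06} M. Hairer and J. C. Mattingly, Ann. Math. \textbf{164}, 993 (2006).
\bibitem{KS12} S. Kuksin and A. Shirikyan, \emph{Mathematics of Two-Dimensional Turbulence} (Cambridge University Press, 2012).
\bibitem{Be99} D. Bernard, Phys. Rev. E \textbf{60}, 6184 (1999).
\bibitem{Li99} E. Lindborg, J. Fluid Mech. \textbf{388}, 259 (1999).
\bibitem{MMM07} A. Mazzino, P. Muratore-Ginanneschi and S. Musacchio, Phys. Rev. Lett. \textbf{99}, 144502 (2007), arXiv:nlin/0701017.
\bibitem{MMM09} A. Mazzino, P. Muratore-Ginanneschi and S. Musacchio, J. Stat. Mech. (2009), arXiv:0907.3396.
\bibitem{Ho98} J. Honkonen, Phys. Rev. E \textbf{58}, 4532 (1998).
\bibitem{BCPW20} J. Bedrossian, M. Coti Zelati, S. Punshon-Smith and F. Weber, Arch. Ration. Mech. Anal. \textbf{237}, 103 (2020), arXiv:1905.03299.
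\bibitem{Du24} E. Dudley, Nonlinearity \textbf{37} (2024), arXiv:2305.05717.
\bibitem{LLW26} R. Liu, K. Lu and Z. Wang, arXiv:2606.26788.
\bibitem{BBP22} J. Bedrossian, A. Blumenthal and S. Punshon-Smith, J. Eur. Math. Soc. \textbf{24}, 1893 (2022).
\bibitem{SW26} A.-S. Sznitman and K. Widmayer, arXiv:2602.15805 and arXiv:2602.15810.
\bibitem{BNT13} F. Bouchet, C. Nardini and T. Tangarife, J. Stat. Phys. \textbf{153}, 572 (2013).
\bibitem{La14} J. Laurie, G. Boffetta, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. Lett. \textbf{113}, 254503 (2014).
\bibitem{FGS26} A. Frishman, S. Gom\'e and A. Svirsky, arXiv:2602.20067.
\bibitem{AB25} R. Arbon and J. Bedrossian, arXiv:2506.08769.
\bibitem{XB18} J.-H. Xie and O. B\"uhler, J. Fluid Mech. \textbf{851}, 672 (2018).
\bibitem{Ma86} C. Marchioro, Commun. Math. Phys. \textbf{105}, 99 (1986).
\bibitem{CKRZ08} P. Constantin, A. Kiselev, L. Ryzhik and A. Zlato\v{s}, Ann. Math. \textbf{168}, 643 (2008).
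\bibitem{BCG16} J. Bedrossian, M. Coti Zelati and N. Glatt-Holtz, Commun. Math. Phys. \textbf{348}, 101 (2016).
\bibitem{LX19} Z. Lin and M. Xu, Arch. Ration. Mech. Anal. \textbf{231}, 1811 (2019).
\bibitem{RS79} M. Reed and B. Simon, \emph{Methods of Modern Mathematical Physics III} (Academic Press, 1979), Theorem XI.115.
\bibitem{La63} J. Lamperti, J. Math. Anal. Appl. \textbf{7}, 127 (1963).
\bibitem{Ha09} M. Hairer, Commun. Math. Phys. \textbf{292}, 131 (2009).
\bibitem{KP05} S. Kuksin and O. Penrose, J. Stat. Phys. \textbf{118}, 437 (2005).
\end{thebibliography}
\end{document}
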